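# A short proof that ccc subspaces of compact spaces with a small diagonal have countable π-weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dow and Hart proved, using chains of elementary submodels, that every ccc subspace of a compact space with a small diagonal has countable π-weight. We give a short proof from the definitions. It rests on the observation that the topology of such a compact space is not the union of an ω₁-chain of strictly coarser topologies. We also give direct proofs of their theorems on weight ω₁ fibered spaces and on Luzin sets.

## 1. Introduction

Spaces are Hausdorff, although auxiliary topologies on them need not be. Maps are continuous, and $I=[0,1]$. A space is *ccc* if every family of pairwise disjoint open sets is countable. A *π-base* is a family of nonempty open sets such that every nonempty open set contains one of them.

A space $X$ has a *small diagonal* if every uncountable subset of $X^2\setminus\Delta$ has an uncountable subset whose closure misses the diagonal $\Delta$. A compact space with a small diagonal is called *csD*. Closed subspaces of csD spaces are csD. We use the definition in its indexed form:

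> **(∗)** If $x_\alpha\ne y_\alpha$ for all $\alpha<\omega_1$, then for some uncountable $S\subseteq\omega_1$ the closure of $\{(x_\alpha,y_\alpha):\alpha\in S\}$ misses $\Delta$.

If only countably many different pairs occur, one of them occurs uncountably often and (∗) is trivial.

### Known results

Hušek [5] asked whether every csD space is metrizable, and proved this for spaces of weight at most $\omega_1$. The answer is positive under CH (Hušek [5], Juhász–Szentmiklóssy [6]) and under PFA (Dow–Pavlov [3]). In ZFC it is positive for metrizably fibered spaces (Gruenhage [4]). Our subject is the following ZFC theorem.

**Theorem A** (Dow–Hart [1, Theorem 2.2]). *Every ccc subspace of a csD space has a countable π-base.*

The only earlier proof I know is the original one, which has three parts.

1. A chain of elementary submodels and an irreducible map reduce the problem to a space of π-weight $\omega_1$.
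2. Pairs $(x_\alpha,y_\alpha)$ are built along a second elementary chain. Each stage requires a new irreducible restriction of a projection, and then a finite-cover argument with nowhere dense boundaries to locate $y_\alpha$.
3. These pairs are shown to violate Gruenhage's characterization of csD spaces.

### What is new

The contribution is the proof in Section 2. It replaces parts 2 and 3 by one observation. Given a coarser topology $\tau$ on a space, *the open sets that contain a dense $\tau$-open subset form a topology*. In a ccc space of π-weight $\omega_1$, this writes the topology as the union of an $\omega_1$-chain of strictly coarser topologies. None of these is Hausdorff, so the required pairs exist without any construction. The pigeonhole argument behind Hušek's theorem then finishes the proof, since it does not need the coarser topologies to be second countable.

We keep Dow and Hart's idea of passing to a minimal closed subspace in part 1, but carry it out by a plain recursion. No elementary submodels are used, and no result about small diagonals is quoted. The only tools are compactness, Urysohn's lemma and one application of Zorn's lemma.

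Section 3, which is not needed for Theorem A, proves the other two results announced in the abstract of [1].

## 2. Proof of Theorem A

**Lemma.** *Let $Z$ be csD, and let $(\sigma_\alpha)_{\alpha<\omega_1}$ be an increasing chain of topologies whose union is a base for $Z$. Then some $\sigma_\alpha$ is the topology of $Z$.*

*Proof.* Suppose not. A topology strictly coarser than a compact one is not Hausdorff, so for each $\alpha$ there are $x_\alpha\neq y_\alpha$ without disjoint $\sigma_\alpha$-neighbourhoods. Take $S$ as in (∗). By compactness, the pairs indexed by $S$ are covered by finitely many rectangles $U\times V$ whose sides are disjoint members of the base. For large $\alpha\in S$, all these sides belong to $\sigma_\alpha$. This contradicts the choice of $(x_\alpha,y_\alpha)$. ∎

*Proof of Theorem A.* The closure $K$ of the given subspace is ccc and csD, and a π-base for $K$ restricts to a π-base for the subspace. So suppose, for a contradiction, that $K$ has no countable π-base.

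**Step 1: choose $\omega_1$ functions.** We choose maps $f_\alpha:K\to I$ by recursion on $\alpha<\omega_1$. Let $\tau_\alpha$ be the topology on $K$ generated by the maps $f_\beta$, $\beta<\alpha$. It has a countable base, so some nonempty open subset of $K$ contains no nonempty member of $\tau_\alpha$. By Urysohn's lemma we can choose $f_\alpha$ so that

$$U_\alpha=\{f_\alpha>0\}\text{ is nonempty and contains no nonempty member of }\tau_\alpha. \tag{1}$$

Put $\tau=\bigcup_{\alpha<\omega_1}\tau_\alpha$. This family contains every $U_\alpha$ and is closed under finite intersections and countable unions.

**Step 2: pass to a minimal subspace.** Let $f=(f_\alpha)_{\alpha<\omega_1}:K\to I^{\omega_1}$. By Zorn's lemma and compactness of the fibers, there is a minimal closed $Z\subseteq K$ with $f[Z]=f[K]$. Members of $\tau$ are unions of fibers of $f$, so

$$G\cap Z\subseteq H\ \text{ implies }\ G\subseteq H\qquad(G,H\in\tau). \tag{2}$$

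In particular, every nonempty member of $\tau$ meets $Z$. Moreover,

$$\text{every nonempty open subset $V$ of $Z$ contains $H\cap Z$ for some nonempty }H\in\tau. \tag{3}$$

Indeed, by minimality $f[Z\setminus V]$ is a proper closed subset of $f[K]$. Take for $H$ the preimage of a basic open subset of $I^{\omega_1}$ that meets $f[K]$ and misses $f[Z\setminus V]$.

**Step 3: apply the Lemma.** Define

$$\sigma_\alpha=\{V\text{ open in }Z:\ G\cap Z\text{ is a dense subset of }V\text{ for some }G\in\tau_\alpha\}.$$

This is a topology on $Z$: for a union or a finite intersection of sets $V$, take the union or the intersection of the corresponding sets $G$. The $\sigma_\alpha$ increase with $\alpha$.

Every open subset $V$ of $Z$ belongs to some $\sigma_\alpha$. To see this, take a maximal disjoint family of nonempty members of $\tau$ whose traces on $Z$ lie in $V$. Since $K$ is ccc, the family is countable, so its union $G$ belongs to $\tau$. If $G\cap Z$ were not dense in $V$, then (3) would give a nonempty $H\in\tau$ with $H\cap Z\subseteq V\setminus G$. Then $G\cap H$ would miss $Z$ and hence be empty, contradicting maximality.

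By the Lemma, some $\sigma_\alpha$ is the topology of $Z$. For this $\alpha$, the nonempty open set $U_\alpha\cap Z$ contains $G\cap Z$ for some nonempty $G\in\tau_\alpha$. By (2), $G\subseteq U_\alpha$, contradicting (1). ∎

**Remark.** The proof works for any regular uncountable cardinal $\kappa$, on replacing $\omega_1$ by $\kappa$ and "countable" by "of size less than $\kappa$". Suppose that in a compact space $X$ every $\kappa$-sequence in $X^2\setminus\Delta$ has a subsequence of length $\kappa$ whose closure misses $\Delta$. Then every subspace of $X$ without $\kappa$ pairwise disjoint nonempty open sets has π-weight less than $\kappa$.

## 3. The two companion theorems

### Fibered spaces

The Lemma gives Hušek's theorem in the following form.

> **(H)** If at most $\omega_1$ maps into $I$ separate the points of a csD space, then the space is metrizable.

Indeed, by compactness these maps generate the topology. List them in type $\omega_1$, and apply the Lemma to the second countable topologies generated by the initial segments of the list.

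**Theorem B** (Dow–Hart [1, Theorem 2.4]). *Let $p$ map a csD space $X$ onto a space $Y$. If $Y$ and all fibers of $p$ have weight at most $\omega_1$, then $X$ is metrizable.*

As in [1], we show that the fibers are $G_\delta$-sets and then adapt Gruenhage's argument from [4].

*Proof.* We may assume $Y\subseteq I^{\omega_1}$. By (H), each fiber is metrizable. By Tietze's theorem, for each $t\in Y$ there is a map $g_t:X\to I^\omega$ that is injective on $p^{-1}(t)$. For $\delta<\omega_1$, let $Y_\delta$ be the set of $t\in Y$ such that no other point of $Y$ has the restriction $t|\delta$.

*Claim 1. $Y=\bigcup_{\delta<\omega_1}Y_\delta$.*

Suppose that $t\in Y$ lies in no $Y_\delta$. The compact sets $F_\alpha=\{x:p(x)|\alpha=t|\alpha\}$ decrease to $F=p^{-1}(t)$, and none of them equals $F$. The $G_\delta$-set $g_t^{-1}[g_t[F]]$ contains $F$, so by compactness it contains $F_\beta$ for all large $\beta<\omega_1$. Hence for every $\alpha$ we can choose $x_\alpha\in F_\alpha\setminus F$ and $y_\alpha\in F$ with $g_t(x_\alpha)=g_t(y_\alpha)$.

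For any uncountable $S\subseteq\omega_1$, let $(x,y)$ be a cluster point of the net $(x_\alpha,y_\alpha)_{\alpha\in S}$. Then $x,y\in F$ and $g_t(x)=g_t(y)$, so $x=y$. This contradicts (∗).

*Claim 2. For each $\delta$, some countable family of the maps $g_t$ separates the points of every fiber over $Y_\delta$.*

Otherwise, recursively choose $t_\alpha\in Y_\delta$ and distinct $x_\alpha,y_\alpha\in p^{-1}(t_\alpha)$, for $\alpha<\omega_1$, such that

$$g_{t_\beta}(x_\alpha)=g_{t_\beta}(y_\alpha)\quad\text{for all }\beta<\alpha.$$

Let $S\subseteq\omega_1$ be uncountable. For some $\beta\in S$, the point $t_\beta|\delta$ lies in the closure of $\{t_\alpha|\delta:\alpha\in S,\ \alpha>\beta\}$. If not, neighbourhoods witnessing the failure would give uncountably many distinct members of a countable base for $I^\delta$.

By compactness, the closure of $\{(x_\alpha,y_\alpha):\alpha\in S,\ \alpha>\beta\}$ contains a pair $(x,y)$ with $p(x)|\delta=t_\beta|\delta$. Since $t_\beta\in Y_\delta$, we have $p(x)=t_\beta$. By continuity, $p(y)=p(x)$ and $g_{t_\beta}(y)=g_{t_\beta}(x)$. Thus $x=y$, contradicting (∗).

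By the two claims, $p$ together with at most $\omega_1$ of the maps $g_t$ separates the points of $X$. Now apply (H) to their coordinates. ∎

### Luzin sets

A *Luzin set* is an uncountable set of reals that meets every nowhere dense set in a countable set.

**Theorem C** (Dow–Hart [1, Theorem 2.7]). *If there is a Luzin set, then every nonempty csD space $X$ has a $G_\delta$-point.*

Dow and Hart deduce this from Theorem A and Šapirovskiĭ's theorem on maps onto cubes [7]. We use the Luzin set as they do, but replace the appeal to [7] by a standard pressing-down argument.

*Proof.* We first show that there is a map $p$ of $X$ onto a metrizable space $Y$ such that

$$p[F]\cap p[G]\text{ is nowhere dense in $Y$ for all disjoint closed }F,G\subseteq X. \tag{4}$$

Suppose not. We recursively choose maps $f_\alpha:X\to I$ for $\alpha<\omega_1$. The map $p_\alpha=(f_\beta)_{\beta<\alpha}$ onto its image fails (4). By Urysohn's lemma, there are therefore a map $f_\alpha$ and a nonempty set $W_\alpha\subseteq X$, defined by finitely many rational bounds on functions $f_\beta$ with $\beta<\alpha$, such that

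$$p_\alpha[W_\alpha]\subseteq p_\alpha[f_\alpha^{-1}(0)]\cap p_\alpha[f_\alpha^{-1}(1)].$$

By the pressing-down lemma, $W_\alpha$ is the same set $W$ for all $\alpha$ in an uncountable set $S$. Given $\alpha\in S$, $x\in W$ and $i\in\{0,1\}$, there is $x'\in W$ with $p_\alpha(x')=p_\alpha(x)$ and $f_\alpha(x')=i$. Proceeding in increasing order of indices, we can thus prescribe values in $\{0,1\}$ for any finitely many $f_\alpha$ with $\alpha\in S$.

By compactness, the image of $(f_\alpha)_{\alpha\in S}$ contains $\{0,1\}^S$. So some closed subspace of $X$ maps irreducibly onto $\{0,1\}^S$. The domain and range of an irreducible map of compact spaces have the same cellularity and π-weight. Hence this subspace is ccc and has uncountable π-weight, contradicting Theorem A.

Fix $p$ as in (4), and suppose that $X$ has no $G_\delta$-point. Each fiber $p^{-1}(t)$ is a $G_\delta$-set, so it contains distinct points $x_t,y_t$. By (4), $Y$ has no isolated points, so it contains a dense copy of the irrationals. It therefore contains a set $L$ of size $\omega_1$ that meets every nowhere dense subset of $Y$ in a countable set.

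By (∗) and compactness, there is an uncountable $L'\subseteq L$ such that the pairs $(x_t,y_t)$, $t\in L'$, are covered by finitely many rectangles $F\times G$ with disjoint closed sides. By (4), $L'$ is nowhere dense, a contradiction. ∎

## References

1. A. Dow and K. P. Hart, *Elementary chains and compact spaces with a small diagonal*, Indag. Math. 23 (2012), 438–447. Theorem numbers refer to arXiv:1109.1736.
2. R. Engelking, *General Topology*, 2nd ed., Heldermann, Berlin, 1989. (General background.)
3. A. Dow and O. Pavlov, *More about spaces with a small diagonal*, Fund. Math. 191 (2006), 67–80.
4. G. Gruenhage, *Spaces having a small diagonal*, Topology Appl. 122 (2002), 183–200.
5. M. Hušek, *Topological spaces without κ-accessible diagonal*, Comment. Math. Univ. Carolin. 18 (1977), 777–788.
6. I. Juhász and Z. Szentmiklóssy, *Convergent free sequences in compact spaces*, Proc. Amer. Math. Soc. 116 (1992), 1153–1160.
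7. B. È. Šapirovskiĭ, *Maps onto Tikhonov cubes*, Russian Math. Surveys 35:3 (1980), 145–156.
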